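\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}
\usepackage{hyperref}

\renewcommand{\k}{\mathbf{k}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calP}{\mathcal P}
\newcommand{\calU}{\mathcal U}
\newcommand{\calV}{\mathcal V}
\newcommand{\heart}{\heartsuit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Spherical objects and stability conditions by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $\calC$ be the 2-Calabi--Yau category of an ADE quiver.
  By counting roots, we show that every bounded subcategory of $\calC$ closed under extensions and positive shifts is a braid translate of the standard aisle.
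  This yields short proofs that (1) the braid group acts transitively on the spherical objects of $\calC$, and (2) the stability manifold of $\calC$ is connected.
\end{abstract}

\maketitle

\section{Introduction}

Which subcategories of a triangulated category can be moved to a standard position by auto-equivalences?
We answer one instance of this question for the 2-Calabi--Yau category $\calC$ of a quiver $\Gamma$ of type $A_n$, $D_n$, $E_6$, $E_7$, or $E_8$, on which the braid group $B_\Gamma$ acts by spherical twists.
Our purpose is to give a simple proof of the two main theorems of Bapat, Deopurkar, and Licata \cite{BDL}.

Let $\calC^{\leq 0}$ be the aisle of the standard $t$-structure.
A \emph{preaisle} is a subcategory $\calU \subset \calC$ closed under extensions and under the shift $[1]$.
We call it \emph{bounded} if $\calC^{\leq a} \subset \calU \subset \calC^{\leq b}$ for some integers $a \leq b$.
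Our main result (Section~\ref{sec:straightening}) is that every bounded preaisle has the form $\beta\,\calC^{\leq 0}$ with $\beta \in B_\Gamma$.
The idea is as follows.
If $\calC^{\leq -1} \subsetneq \calU \subset \calC^{\leq 0}$, then $\calU$ contains a simple object of the standard heart.
The inverse twist in this object lowers the number of roots represented by objects of $\calU$ in the heart, and there are only finitely many roots.
The general case reduces formally to this one.

Preaisles are convenient because any collection of objects generates one, with no truncation functors to construct.
In Section~\ref{sec:applications}, we apply the main result to a preaisle generated by a spherical object and a deep shift of the standard aisle, and obtain the following.

\begin{theorem}\label{thm:spherical}
  Every spherical object of $\calC$ is a $B_\Gamma$ translate of a simple object of the standard heart.
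  Moreover, the spherical objects form a single orbit.
\end{theorem}

This is Corollary~\ref{cor:spherical} below.
It is due to Ishii, Ueda, and Uehara in type $A$ \cite{IU,IUU}, and to Bapat, Deopurkar, and Licata in all ADE types \cite{BDL}.

Applying the main result to the aisle of a stability condition gives the second theorem.

\begin{theorem}\label{thm:stability}
  Every stability condition on $\calC$ is a $B_\Gamma$ translate of a standard one, and the space $\Stab(\calC)$ is connected.
\end{theorem}

This is Corollary~\ref{cor:stability} below.
For earlier proofs, see \cite{IU,IUU} in type $A$ and \cite{AMY,BDL} in all ADE types.

The closest work, and the simplest earlier proof of both theorems known to us, is that of Hara and Wemyss \cite{HW} (see also their survey \cite{HWsurvey}), which covers partial resolutions and threefold flops as well.
They replace the phase spread of \cite{BDL} by the cohomological spread of an object, and shrink it using a maximal element in a poset of atoms of the Deligne groupoid.
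This brings the object into the heart.
Further arguments take a brick in the heart to a simple object and classify the bounded $t$-structures.
We follow them in twisting only in simple objects, and in deducing connectedness from the classification of $t$-structures.
The simplification is that the root count replaces the theory of atoms and its link with tilting, and that one statement about preaisles replaces the three reductions.
In particular, a spherical object is sent directly to a simple one.
The proof uses no reduced words, longest element, braid relations, or tilting theory, and it needs no information about the stable objects of a general stability condition.

Several other ideas have precedents.
Proposition~\ref{prop:one-step} is a derived form of Mizuno's parametrisation of the torsion classes of a Dynkin preprojective algebra by the Weyl group \cite{Miz}, and the set of roots that we count plays the role of an inversion set (compare \cite{Eno}).
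Reduction to intervals of length one is a familiar step in the study of silting-discrete categories \cite{AM,AMY,PSZ}.
The preaisle attached to a spherical object is analogous to the torsion class generated by a brick \cite{Asa}.
The fact that twists preserve the standard component of $\Stab(\calC)$ is due to Bridgeland \cite{BriKlein}.
We use none of these results: beyond the standard facts recalled in Section~\ref{sec:background}, everything is proved here.

\section{Background on spherical twists and stability conditions}\label{sec:background}

Fix a field $\k$ and an ADE quiver $\Gamma$, and let $\calC$ be the associated $\k$-linear 2-Calabi--Yau category, as in \cite[Section~4]{BDL} and \cite[Section~2]{BDLThurston}.
We write $\Hom$ for morphisms of degree zero, and $\Hom^*(X,Y)$ for the finite-dimensional graded space with components $\Hom(X,Y[k])$.
Subcategories are full, closed under isomorphisms, and contain $0$.
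An object $X$ is \emph{spherical} if $\Hom^*(X,X) \cong H^*(S^2,\k)$.

The category $\calC$ has a spherical object $P_i$ for each vertex $i$ of $\Gamma$.
For $i \neq j$, the space $\Hom^*(P_i,P_j)$ is $\k[-1]$ if $i$ and $j$ are adjacent, and is zero otherwise.
The extension closure $\heart$ of the $P_i$ is the heart of a bounded $t$-structure $(\calC^{\leq 0},\calC^{\geq 0})$, called \emph{standard}.
The heart has finite length, and its simple objects are the $P_i$.
Thus $\calC^{\leq a}$ is the extension closure of the $P_i[-k]$ with $k \leq a$, and $\calC^{\geq a}$ is that of the $P_i[-k]$ with $k \geq a$.

The classes $[P_i]$ form a basis of the Grothendieck group $K(\calC)$, and the class of an object of $\heart$ has non-negative coordinates.
In this basis, the Euler form
\[
  \langle X,Y\rangle = \sum_k (-1)^k \dim \Hom(X,Y[k])
\]
is given by the Cartan matrix of $\Gamma$, which is positive definite.
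Hence the set of roots
\[
  \Phi = \{v \in K(\calC) \mid \langle v,v\rangle = 2\}
\]
is finite.
Every $\k$-linear triangulated auto-equivalence preserves the Euler form, and so permutes $\Phi$.

The generator $\sigma_i$ of $B_\Gamma$ acts by the spherical twist in $P_i$ \cite{ST}.
This is an auto-equivalence for which there are exact triangles
\begin{equation}\label{eqn:twist}
  \Hom^*(P_i,X) \otimes P_i \xrightarrow{\mathrm{ev}} X \to \sigma_i X \xrightarrow{+1}.
\end{equation}

\begin{lemma}\label{lem:twist}
  The following hold.
  \begin{enumerate}
  \item We have $\sigma_iP_i \cong P_i[-1]$, and $\sigma_iP_j \cong P_j$ if $i$ and $j$ are distinct and not adjacent.
  \item If $i$ and $j$ are adjacent, then $\sigma_jP_i$ and $\sigma_i^{-1}P_j$ are both isomorphic to the non-split extension $0 \to P_i \to E \to P_j \to 0$ in $\heart$.
  \item We have $\sigma_i\,\calC^{\geq 0} \subset \calC^{\geq 0}$ and $\sigma_i^{-1}\calC^{\leq 0} \subset \calC^{\leq 0}$.
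    Furthermore, $\sigma_i\,\calC^{\leq -1}$ lies in the extension closure of $\calC^{\leq -1}$ and $P_i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Statement (1) and the description of $\sigma_jP_i$ are read off from \eqref{eqn:twist}.
  Applying $\sigma_i^{-1}$ to the triangle $P_i[-1] \to P_j \to \sigma_iP_j$ gives a triangle $P_i \to \sigma_i^{-1}P_j \to P_j$, which does not split because $\sigma_i^{-1}P_j$ is indecomposable.
  Since $\Hom(P_j,P_i[1])$ is one-dimensional, (2) follows.
  We now know that $\sigma_i^{\pm 1}P_i \cong P_i[\mp 1]$ and that $\sigma_i^{\pm 1}P_j \in \heart$ for $j \neq i$.
  This proves each inclusion in (3) on the shifts of simple objects that generate its left side under extensions.
\end{proof}

\begin{lemma}\label{lem:top}
  Suppose $X$ lies in $\calC^{\leq 0}$ but not in $\calC^{\leq -1}$.
  Then for some $i$ there is an exact triangle $X' \to X \to P_i \xrightarrow{+1}$ with $X' \in \calC^{\leq 0}$ and with $X \to P_i$ non-zero.
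\end{lemma}
\begin{proof}
  Compose the truncation map $X \to H^0(X)$ with a surjection from $H^0(X) \neq 0$ onto a simple object $P_i$.
  The composite is surjective on $H^0$, so it is non-zero and its fibre $X'$ has no cohomology in positive degrees.
\end{proof}

We write a stability condition as $\tau = (Z,\calP)$, where $Z$ is the central charge and $\calP$ is the slicing.
As in \cite{BDL}, we call $\tau$ \emph{standard} if $\calP[0,1) = \heart$.
We need three basic facts.
\begin{itemize}
\item For each real $t$, both $\calP[t,t+1)$ and $\calP(t,t+1]$ are hearts of bounded $t$-structures \cite[Section~3]{Bri07}.
\item Auto-equivalences act on $\Stab(\calC)$ by homeomorphisms, and the rotations $\tau_t = (e^{-\sqrt{-1}\pi t}Z,\ \calP(\,\cdot + t))$ form a continuous path through $\tau$ \cite[Section~8]{Bri07}.
\item Let $\Lambda \subset \Stab(\calC)$ be the subset where $\calP(0,1] = \heart$.
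  As for any finite length heart with finitely many simple objects, the map $\tau \mapsto (Z(P_i))_i$ is a homeomorphism from $\Lambda$ to a product of copies of the half plane $\{re^{\sqrt{-1}\pi\phi} \mid r > 0,\ 0 < \phi \leq 1\}$ \cite[Lemma~5.2]{BriSpaces}.
  In particular, $\Lambda$ is connected.
\end{itemize}

\section{Straightening preaisles using spherical twists}\label{sec:straightening}

In this section we classify the bounded preaisles.
We start with those that lie between two consecutive shifts of the standard aisle.

\begin{proposition}\label{prop:one-step}
  Let $\calU$ be a preaisle with $\calC^{\leq a} \subset \calU \subset \calC^{\leq a+1}$.
  Then $\calU = \beta\,\calC^{\leq a}$ for some $\beta \in B_\Gamma$.
\end{proposition}
\begin{proof}
  Twists commute with shifts, so we may take $a = -1$.
  We induct on the size of the finite set
  \[
    R(\calU) = \Phi \cap \{[E] \mid E \in \calU \cap \heart\}.
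  \]
  If $\calU = \calC^{\leq -1}$, there is nothing to prove.
  Otherwise, apply Lemma~\ref{lem:top} to an object $X \in \calU$ outside $\calC^{\leq -1}$.
  It exhibits some $P_i$ as an extension of $X'[1] \in \calC^{\leq -1} \subset \calU$ by $X \in \calU$.
  Hence $P_i \in \calU$, and $[P_i] \in R(\calU)$.

  Set $\calU' = \sigma_i^{-1}\calU$.
  Since $\calU$ contains $\calC^{\leq -1}$ and $P_i$, Lemma~\ref{lem:twist}(3) gives
  \[
    \calC^{\leq -1} \subset \calU' \subset \calC^{\leq 0}.
  \]
  If $E \in \calU' \cap \heart$, then $\sigma_iE$ lies in $\calU \subset \calC^{\leq 0}$, and also in $\calC^{\geq 0}$ by Lemma~\ref{lem:twist}(3).
  That is, $\sigma_iE \in \calU \cap \heart$.
  So $\sigma_i$ induces an injection $R(\calU') \to R(\calU)$.
  The image misses $[P_i]$, because $\sigma_i^{-1}[P_i] = -[P_i]$ is not the class of an object of $\heart$.
  Thus $|R(\calU')| < |R(\calU)|$.
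  By induction, $\calU'$ is a braid translate of $\calC^{\leq -1}$, and therefore so is $\calU$.
\end{proof}

The general case follows by shortening the interval one step at a time.

\begin{theorem}\label{thm:preaisle}
  Every bounded preaisle of $\calC$ equals $\beta\,\calC^{\leq 0}$ for some $\beta \in B_\Gamma$.
\end{theorem}
\begin{proof}
  Proposition~\ref{prop:one-step}, applied to $\calC^{\leq a+1}$, shows that all the $\calC^{\leq a}$ lie in one orbit.
  Now let $\calU$ be a preaisle with $\calC^{\leq a} \subset \calU \subset \calC^{\leq b}$.
  We induct on $b-a$, having just treated the case $b = a$.

  Suppose $b > a$.
  By Proposition~\ref{prop:one-step}, the preaisle $\calV = \calU \cap \calC^{\leq a+1}$ equals $\beta\,\calC^{\leq a}$ for some $\beta$.
  Since $b-a-1 \geq 0$, the shift $\calU[b-a-1]$ lies in $\calU$.
  It also lies in $\calC^{\leq a+1}$, and hence in $\calV$.
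  So we have $\calV \subset \calU \subset \calV[a+1-b]$, or equivalently
  \[
    \calC^{\leq a} \subset \beta^{-1}\calU \subset \calC^{\leq b-1}.
  \]
  The induction hypothesis applies to $\beta^{-1}\calU$.
\end{proof}

\section{Applications}\label{sec:applications}

Each theorem of the introduction now comes from a suitable choice of preaisle.

\begin{corollary}[Theorem~\ref{thm:spherical}]\label{cor:spherical}
  If $Y \in \calC$ is spherical, then $\beta Y \cong P_i$ for some $\beta \in B_\Gamma$ and some vertex $i$.
  Moreover, all the $P_i$ lie in one orbit.
\end{corollary}
\begin{proof}
  Choose $a$ with $Y \in \calC^{\geq a+1}$.
  Let $\calG$ be the collection consisting of the objects of $\calC^{\leq a}$ and the shifts $Y[k]$ for $k \geq 1$.
  Then
  \begin{equation}\label{eqn:generators}
    \Hom(\calG,Y) = 0 \quad\text{and}\quad (\calG \cup \{Y\})[1] \subset \calG.
  \end{equation}
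  The extension closure of $\calG \cup \{Y\}$ is a bounded preaisle.
  By Theorem~\ref{thm:preaisle}, after applying a braid to both $Y$ and $\calG$, we may assume that this closure is $\calC^{\leq 0}$.
  The properties \eqref{eqn:generators} still hold, and they give $\Hom(\calC^{\leq -1},Y) = 0$.
  In particular, $Y \notin \calC^{\leq -1}$.

  Take a triangle $Y' \to Y \to P_i \xrightarrow{+1}$ as in Lemma~\ref{lem:top}.
  For each $G \in \calG \cup \{Y\}$, we have an exact sequence
  \[
    \Hom(G,P_i[-1]) \to \Hom(G,Y') \to \Hom(G,Y) \to \Hom(G,P_i).
  \]
  The first term vanishes, since $G \in \calC^{\leq 0}$.
  The last map is injective: if $G \in \calG$, its source is zero, and if $G = Y$, its source is spanned by the identity, whose image is non-zero.
  Hence $\Hom(G,Y') = 0$.
  These objects $G$ generate $\calC^{\leq 0}$ under extensions, and $Y' \in \calC^{\leq 0}$, so $\Hom(Y',Y') = 0$.
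  Therefore $Y' = 0$ and $Y \cong P_i$.

  Finally, Lemma~\ref{lem:twist}(2) gives $\sigma_i\sigma_jP_i \cong P_j$ for adjacent $i$ and $j$, and $\Gamma$ is connected.
\end{proof}

\begin{remark}
  The first paragraph of the proof uses only that $\Hom(Y,Y[k]) = 0$ for $k < 0$, and it shows that a braid translate of $Y$ lies in $\heart$.
  This recovers the corresponding theorem of \cite{HW} for $\calC$.
  The next corollary was also proved there.
\end{remark}

\begin{corollary}\label{cor:hearts}
  The heart of every bounded $t$-structure on $\calC$ equals $\beta\heart$ for some $\beta \in B_\Gamma$.
\end{corollary}
\begin{proof}
  Let $(\calD^{\leq 0},\calD^{\geq 0})$ be a bounded $t$-structure, and choose $m$ such that all the $P_i$ lie in $\calD^{\geq -m} \cap \calD^{\leq m}$.
  Then $\calC^{\leq -m} \subset \calD^{\leq 0}$ and $\calC^{\geq m+1} \subset \calD^{\geq 1}$.
  Taking left orthogonals in the second inclusion gives $\calD^{\leq 0} \subset \calC^{\leq m}$.
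  So $\calD^{\leq 0}$ is a bounded preaisle, and Theorem~\ref{thm:preaisle} gives $\calD^{\leq 0} = \beta\,\calC^{\leq 0}$.
  A $t$-structure is determined by its aisle, so the heart is $\beta\heart$.
\end{proof}

\begin{corollary}[Theorem~\ref{thm:stability}]\label{cor:stability}
  Every $\tau \in \Stab(\calC)$ is a $B_\Gamma$ translate of a standard stability condition, and $\Stab(\calC)$ is connected.
\end{corollary}
\begin{proof}
  The first assertion is Corollary~\ref{cor:hearts} applied to the heart $\calP[0,1)$.
  The same corollary applied to $\calP(0,1]$ shows that the braid translates of the connected set $\Lambda$ cover $\Stab(\calC)$.
  It remains to show that each $\sigma_i$ preserves the connected component containing $\Lambda$.
  For this, it suffices to join a point of $\Lambda$ to a point of $\sigma_i^{-1}\Lambda$ by a path.

  Take $\tau \in \Lambda$ with $Z(P_i) = \sqrt{-1}$ and $Z(P_j) = -1$ for $j \neq i$.
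  We use Lemma~\ref{lem:twist} to find the phases of the objects $\sigma_i^{-1}P_j$.
  For $j = i$, we get $P_i[1]$, which is stable of phase $3/2$.
  For $j \neq i$ not adjacent to $i$, we get $P_j$, which is stable of phase $1$.
  For $j$ adjacent to $i$, we get the non-split extension $E$, whose only proper non-zero sub-object is $P_i$, of phase $1/2$; so $E$ is stable of phase $3/4$.
  Hence $\sigma_i^{-1}\heart \subset \calP(1/2,3/2]$.
  Nested hearts of bounded $t$-structures coincide, so this inclusion is an equality.
  In other words, the rotations $\tau_t$ for $0 \leq t \leq 1/2$ join $\tau \in \Lambda$ to $\tau_{1/2} \in \sigma_i^{-1}\Lambda$.
\end{proof}

\end{document}
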